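\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\LARGE Exact Multi-Instanton Correlators in Supersymmetric
Gluodynamics and the Factor 4/5}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I calculate the $k$-instanton contribution to the correlator of $2k$
gluino bilinears in $SU(2)$ supersymmetric gluodynamics on
${\bf R}^4$, for every $k$, in the limit where the operators approach
a point one after another. The answer is
$\Lambda^{6k}[80+21(4/105)^k]/101$. At $k=1$ this is the well-known
factor $4/5$. The formula follows from an operator product rule which
closes on four operators and is saturated by one instanton. The rule
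leads to a quartic equation for the gluino bilinear, whose largest
roots are precisely the weak-coupling values of the condensate.
Consequences for the hypothesis of averaging over vacua are discussed.
\end{abstract}

\section{Introduction}

Few numbers are known exactly in a strongly coupled four-dimensional
gauge theory. The gluino condensate is one of them, and instantons
offer two roads to it. Let the gauge group be $SU(2)$, let
$S=\Tr\lambda^2/16\pi^2$, and let $\Lambda$ be the Pauli-Villars scale.
On the first road one adds matter, calculates in the weakly coupled
Higgs phase, and returns by holomorphy. This gives
$\langle S\rangle^2=\Lambda^6$ \cite{NSVZ3,SV,FP}. On the second road
one stays in the pure theory and saturates a short-distance correlator
by an instanton \cite{NSVZ1,Amati,FP},
\beq
\langle S(x)S(0)\rangle_{\rm 1\,inst}=\frac45\,\Lambda^6 .
\label{old}
\eeq
Supersymmetry and cluster decomposition require the two numbers to be
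equal. Where is the missing fifth?

The explanation offered in Shifman's lectures (\cite{Shifman},
Sect.~2.6) is that instantons average over vacua \cite{Amati}, and
that one of the vacua has $\langle S\rangle=0$ \cite{KS}. The
$k$-instanton contribution to the $2k$-point function would then be
$(4/5)\Lambda^{6k}$ for all $k\geq1$. Ordinary factorization would give
$(4/5)^k\Lambda^{6k}$ instead.

Much has been learned since. The weak-coupling value was confirmed by
monopoles on ${\bf R}^3\times S^1$ \cite{DHKM} and by fractional
instantons on a twisted torus \cite{AP}. The same $4/5$ was found in a
model whose vacua are all known \cite{RV}. The chiral ring relation of
Ref.~\cite{CDSW} leaves no room for a supersymmetric vacuum with $S=0$,
and the deficit is usually blamed on large-distance fluctuations
\cite{RV,Dine}. The multi-instanton integrals themselves, however, have
resisted calculation. The closest work is that of Hollowood, Khoze, Lee
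and Mattis \cite{HKLM}. They treated $SU(N)$ at leading order in $1/N$,
and $SU(2)$ at $k=2$ by Monte Carlo integration, and concluded that
neither of the above patterns holds. To my knowledge no exact value on
${\bf R}^4$ has been published for finite $N$ and $k\geq2$.

Here I obtain such values for $SU(2)$ and all $k$. Denote by $O_m$ the
product $S^m$ with all fields put at one point {\em before} the
integration over the instanton moduli. The gluino has six components,
so $O_4=0$. I will show that when one more $S$ approaches this point,
\beq
S\cdot O_m=O_{m+1}+b_m\Lambda^6\,O_{m-1}\,,\qquad
b_1=\frac45\,,\quad b_2=\frac4{21}\,,\quad b_3=\frac1{21}\,,
\label{rule}
\eeq
with no multi-instanton corrections. Successively point-split powers of
$S$ therefore obey
\beq
\left(S^2-\Lambda^6\right)\left(S^2-\frac4{105}\Lambda^6\right)=0\,,
\label{quartic}
\eeq
and the $k$-instanton correlator of $2k$ operators $S$ is
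\beq
\boxed{\;G_k=\left[\frac{80}{101}+\frac{21}{101}
\left(\frac4{105}\right)^{k}\right]\Lambda^{6k}\;}
\label{main}
\eeq
The first factor in Eq.~(\ref{quartic}) is the weak-coupling answer,
although no Higgs field enters the derivation.

As with Eq.~(\ref{old}), these are statements about integrals over the
collective coordinates. The limit defining $G_k$ is specified in
Sect.~3.1. Section 2 sets up the integrals, Sect.~3 derives the rule
(\ref{rule}), and Sect.~4 draws the consequences. A geometric estimate
which controls the small instantons is proved in the Appendix. From now
on $\Lambda=1$.

\section{Basics of the Multi-Instanton Calculus}

\subsection{Moduli and zero modes}

The facts recalled here are standard \cite{ADHM,DK,review}. Let
$e_\mu=(1,e_c)$, $c=1,2,3$, be the unit quaternions, and let
$x=x_\mu e_\mu$. A bar denotes quaternionic conjugation combined with
transposition. The ADHM data are a row $w$ of $k$ quaternions and a
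symmetric $k\times k$ matrix $A=A_\mu e_\mu$. Put
\beq
a=\begin{pmatrix}w\\A\end{pmatrix},\qquad
\Delta(x)=\begin{pmatrix}w\\A-x\end{pmatrix},\qquad
|a|^2=2\,\Tr\bar ww+\Tr\bar AA\,.
\eeq
The ADHM constraint says that $R(x)=\bar\Delta\Delta$ is real. Let $Z_k$
be the set of solutions and $X_k=Z_k/O(k)$, where $O(k)$ acts by
$w\to wg$, $A\to g^TAg$.

A solution is regular if $f(x)=R(x)^{-1}$ exists for all $x$. Regular
solutions form the $8k$-dimensional moduli space $M_k$. Any other
solution is the direct sum of a regular one and of zero-size instantons
($w=0$, $A$ diagonal). These form the singular set $\Sigma_k$, of
dimension $8k-4$.

The tangent space $T$ of $M_k$ consists of those $\delta a$ for which
$\bar a\,\delta a$ is a symmetric matrix. It is a right quaternionic
space of dimension $2k$, and it parametrizes both the gluon and the
gluino zero modes. Let $U(x)$ be a unit column with $\bar U\Delta=0$,
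and let $B$ be its lower $k$ components. The zero mode has the color
components
\beq
\lambda^c(x)=\sum_{i,j}B_if_{ij}\,e_c\,\nu_j\,,\qquad
\nu(x)=\bar U(x)\,\delta a\,.
\label{mode}
\eeq
The operator $S(x)$ corresponds to the following Hermitian form on $T$,
which is the density of the metric:
\beq
q_x=\frac2{\pi^2}\sum_c|\lambda^c(x)|^2\,,\qquad
\int d^4x\;q_x=|\delta a|^2\,.
\label{form}
\eeq

\subsection{The correlator is a positive integral}

Nonzero modes cancel in a self-dual field. What remains of the measure
is the $k$-th power of a constant, times the Riemannian volume on
$M_k$, times the Berezin integral over orthonormal gluino modes
\cite{review}. The Berezin integral of $\exp\sum\tau_iS(x_i)$ is a
Pfaffian, equal to the quaternionic (Moore) determinant of
$\sum\tau_iq_{x_i}$. Denote the coefficient of $\tau_1\cdots\tau_{2k}$
in this determinant by $D$. Then
\beq
\langle S(x_1)\cdots S(x_{2k})\rangle_k=
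\int_{M_k}d\vol\;D(q_{x_1},\dots,q_{x_{2k}})\,.
\label{corr}
\eeq
That the constant equals one is checked in Sect.~2.3.

The function $D$ is a mixed discriminant \cite{Alesker}. It is symmetric
and multilinear, and for rank-one forms $|\ell_i|^2$ it is the Gram
determinant of the $\ell_i$. Hence, on nonnegative forms, $D$ is
nonnegative and monotone in each argument. It vanishes if a form of
rank $r$ is repeated more than $r$ times.

From Eq.~(\ref{mode}) the rank of $q_x$ is at most 3. It is also at most
$k$, since $\lambda(x)$ depends only on $\nu_1,\dots,\nu_k$. Thus $k$
instantons have $2k$ quaternionic zero modes, of which a single point
sees at most half. This is the reason why the problem can be solved.

\subsection{One instanton}

For $k=1$ write $w=\rho$, $A=z$, and
\beq
R_x=|\rho|^2+|z-x|^2\,,\qquad h_x=|B(x)|^2=|\rho|^2/R_x\,.
\eeq
Then $q_x=(6/\pi^2)|\rho|^2R_x^{-3}|\nu(x)|^2$. The Gram determinant of
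$\nu(0)$ and $\nu(x)$ is
$\frac12(1-|\bar U(0)U(x)|^2)=|\rho|^2|x|^2/(2R_0R_x)$. After dividing by
$O(1)$, the volume element is $2\,d^4\rho\,d^4z$. Integration over the
direction of $\rho$ turns $d\vol\,D(q_0,q_x)$ into
\beq
d\mu=\frac{72}{\pi^2}\,
\frac{|x|^2\,|\rho|^9\,d|\rho|\,d^4z}{R_0^4R_x^4}\,.
\eeq
One Feynman parameter gives
\beq
\int d\mu\;h_0^i\,h_x^j=\frac{36}{(i+3)(j+3)(i+j+5)}\,.
\label{moments}
\eeq
At $i=j=0$ we recover Eq.~(\ref{old}), which fixes the constant in
Eq.~(\ref{corr}). At $j=0$ we learn that $h\equiv h_0$ is distributed on
$[0,1]$ with the weight
\beq
6h^2(1-h^2)\,dh\,,
\label{weight}
\eeq
whatever the value of $x$.

\section{Bringing the Operators Together}

\subsection{What exactly is to be calculated?}

Fix a bounded function $\varphi\geq0$ with unit integral, supported in a
shell $0<r_0\leq|x|\leq1$. The operator $S$ smeared at the scale $\ep$
corresponds to $q^\ep=\int d^4x\,\varphi(x)\,q_{\ep x}$. By
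Eq.~(\ref{form}),
\beq
q^\ep\leq C\ep^{-4}|\delta a|^2\,.
\label{smear}
\eeq
Large instantons are not under control at strong coupling. I remove
them by a continuous cut-off $\chi(|a|)$ of compact support, with
$0\leq\chi\leq1$ and $\chi(0)=1$. The correlator of $O_m(0)$ with
$r=2k-m$ smeared operators is
\beq
I_{k,m}(\ep_1,\dots,\ep_r)=\int_{M_k}d\vol\;\chi\,
D(\underbrace{q_0,\dots,q_0}_{m},q^{\ep_1},\dots,q^{\ep_r})\,,
\eeq
with $I_{0,0}=1$. The quantity in Eq.~(\ref{main}) is defined by
\beq
G_k=\lim_{\ep_{2k}\to0}\cdots\lim_{\ep_2\to0}\ \lim_{\ep_1\to0}
I_{k,0}(\ep_1,\dots,\ep_{2k})\,.
\label{def}
\eeq
It will turn out to be independent of $\varphi$ and $\chi$. The precise
meaning of the rule (\ref{rule}) is
\beq
\lim_{\ep\to0}I_{k,m}(\ep,\dots)=I_{k,m+1}(\dots)+b_m\,I_{k-1,m-1}(\dots)\,,
\qquad 0\leq m\leq3\,,
\label{rec}
\eeq
where the dots stand for the remaining scales and the last term is
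absent for $m=0$. For $k=m=1$ this is the familiar failure of the limit
$x\to0$ to commute with the instanton integral, discussed in
Ref.~\cite{Witten}.

Below, $C$ denotes constants which may depend on $k$, $\varphi$, $\chi$
and the remaining scales, but not on $\ep$.

\subsection{Which instantons matter?}

Let $s_1^2\leq\dots\leq s_k^2$ be the eigenvalues of $R(0)$. A small
$s_i$ signals a small instanton near the origin. The locus $s_1=0$ is a
copy of $X_{k-1}$, consisting of the data $a=0\oplus a'$. In the
Appendix I prove that
\begin{align}
\vol\{s_i\leq t_i\ \mbox{for all }i\}&\leq C\prod_it_i^8
&&(t_1\leq\dots\leq t_k)\,,\label{V1}\\
\vol\{s_1\leq t,\ {\rm dist}(a,\Sigma_{k-1})\leq\gamma,\ \chi\neq0\}
&\leq C\gamma^4t^8&&(t\leq\gamma\leq1)\,.\label{V2}
\end{align}
This is what naive counting suggests, with eight moduli per instanton.
The bounds hold, however, even when the instantons overlap.

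Since $|B|\leq1$, we have $q_x\leq C|\nu(x)f(x)|^2$. In a basis where
$R(0)$ is diagonal,
\beq
q_0\leq Cp\,,\qquad p\equiv\sum_i|\nu_i(0)|^2/s_i^4\,,
\eeq
and each $|\nu_i|^2$ is a rank-one form bounded by the metric.

Suppose that $|x|\leq\ep\leq s_1/2$. Use $\partial f=-f(\partial R)f$
and, in the gauge of parallel transport from the origin,
$\partial U=-\Delta f(\partial\bar\Delta)U$. As
$\|\Delta f\|=\|f\|^{1/2}\leq2/s_1$, these give
$\|f(x)-f(0)\|\leq C\ep/s_1^3$ and $|U(x)-U(0)|\leq C\ep/s_1$. For
$s_1<2\ep$ use Eq.~(\ref{smear}) instead. In both cases
\beq
q^\ep\leq Cp+C\,\frac{\ep^2}{(s_1+\ep)^6}\,|\delta a|^2\,.
\eeq
The remaining smeared forms are bounded by a multiple of the metric.
Monotonicity of $D$ then yields
\beq
D(q_0^m,q^\ep,\dots)\leq C\prod_{i\leq m+1}s_i^{-4}
+C\,\frac{\ep^2}{(s_1+\ep)^6}\prod_{i\leq m}s_i^{-4}\,,
\label{bound}
\eeq
where $q_0^m$ means $m$ repetitions, and a product calling for more than
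$k$ factors is zero.

Now divide the range of each $s_i$ into dyadic intervals and apply
Eq.~(\ref{V1}). The product $\prod s_i^{-4}$ is integrable, so all
$I_{k,m}$ are finite. Take $\gamma$ small, $N$ large, and $m\geq1$. There
are three regions.

(i) For $s_1\geq\gamma$ we have $q^\ep\to q_0$, and dominated convergence
applies. As $\gamma\to0$ this region gives $I_{k,m+1}$.

(ii) The regions $N\ep\leq s_1\leq\gamma$ and $s_1\leq\ep/N$ together
contribute at most $C(\gamma^4+N^{-2})$.

(iii) For $\ep/N\leq s_1\leq N\ep$ the integrand is at most
$C_N\,\ep^{-8}\prod_{2\leq i\leq m}s_i^{-4}$. By Eqs.~(\ref{V1}),
(\ref{V2}) and H\"older's inequality, the part of this region within
$\gamma$ of $\Sigma_{k-1}$ contributes at most
$$
C_N\,\ep^{-8}\left(\int_{s_1\leq N\ep}d\vol\,\chi
\prod_{2\leq i\leq m}s_i^{-6}\right)^{2/3}
\left(\gamma^4\ep^8\right)^{1/3}\leq C_N\,\gamma^{4/3}\,.
$$

We send $\ep\to0$, then $\gamma\to0$, then $N\to\infty$. Apart from
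$I_{k,m+1}$, only one type of configuration survives. It is a single
instanton of size $\sim\ep$ on top of a {\em regular} background $a'$
of charge $k-1$. Two or more instantons shrinking together contribute
nothing. For $m=0$ even the single instanton drops out, because the
second term in Eq.~(\ref{bound}) integrates to $O(\ep^2)$.

\subsection{A small instanton in a gluino background}

Let $a'$ lie in a compact part of $M_{k-1}$, and let primes mark the
quantities built from it. The stabilizer of $0\oplus a'$ is $\pm1$, so
$Z_k$ is smooth there.

Consider the condition that $\bar a\,\delta a$ be symmetric at this
point. It leaves $\delta A_{11}=\delta z$ free. It makes the rest of the
first column equal to $U'(0)\,\delta\rho$, and it makes the remaining
block a tangent vector $\delta a'$. Moreover,
$$
|\delta a|^2=2|\delta\rho|^2+|\delta z|^2+|\delta a'|^2\,.
$$
Thus $(\rho,z,a')$ are local coordinates. For $\rho,z=O(\ep)$ the volume
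element is the product of those on $M_1$ and $M_{k-1}$, up to a factor
$1+O(\ep)$. This is the usual factorization of the measure
\cite{review}.

At $x=O(\ep)$ one has $R_{11}=R_x+O(\ep^3)$ and $R_{1l}=O(\ep^2)$ for
$l\geq2$. A rotation by an angle $O(\ep^2)$ makes $R_{1l}(0)$ vanish
exactly. Let $E$ be the unit column along the row containing $z$. The
equation $\bar U\Delta=0$ at the origin gives
\beq
U(0)=U'(0)\,u_1+E\,u_2+O(\ep)\,,\qquad
u_1=\sqrt{1-h}\,,\quad u_2=\sqrt h\;n\,,
\label{U}
\eeq
where $n=-z\bar\rho/|z\rho|$ is a unit quaternion.

Choose an orthonormal basis $v_1,\dots,v_{2k}$ of $T$ such that
$\nu_1(0)$ vanishes on all vectors but $v_1$. We can arrange that, as
$\ep\to0$, the vectors $v_1,v_2$ span the directions
$(\delta\rho,\delta z)$, and the others span the directions $\delta a'$.
Substituting Eq.~(\ref{U}) in Eq.~(\ref{mode}) we find
\beq
\lambda^c(0)\simeq\frac{\sqrt h}{R_0}\,n\,e_c\,\nu_1\quad\mbox{on }v_1\,,
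\qquad
\lambda^c(0)\to(1-h)\,\lambda'^c(0)\quad\mbox{on }v_3,\dots,v_{2k}\,.
\label{screen}
\eeq
On $v_2$ the field $\lambda(0)$ stays bounded. The factor $1-h$ arises
because $B$ and $\nu$ each supply one $u_1$. In other words, the small
instanton screens the background gluino field.

Replace $v_1$ by $\ep^2v_1$, and $q^\ep$ by $\ep^4q^\ep$. This multiplies
$D$ by $\ep^8$, which compensates the volume of the small instanton. Each
form now has a finite limit at fixed $\rho/\ep$ and $z/\ep$:
\begin{itemize}
\item $\ep^4q^\ep$ retains only its $(2,2)$ entry, which takes its
one-instanton value;
\item the remaining smeared forms, being supported away from the
origin, tend to their primed values and vanish on the first two vectors;
\item $q_0$ is given by Eq.~(\ref{screen}), apart from its second row
and column.
\end{itemize}
Expand the determinant in the $(2,2)$ entry. What is left has a first
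row and column coming from $q_0$ alone. Eliminating them produces the
factor $m\,q_0(v_1)$ and replaces $q_0$ by its Schur complement.

The Schur complement is the squared norm of the part of
$(1-h)\lambda'^c$ orthogonal to the quaternionic line spanned by
$(ne_1,ne_2,ne_3)$. It equals
\beq
(1-h)^2\,(q'_0-p_n)\,,\qquad
p_n=\frac2{3\pi^2}\Big|\sum_c\bar e_c\,\bar n\,\lambda'^c(0)\Big|^2\,.
\label{schur}
\eeq
The product $q^\ep(v_2)\,q_0(v_1)$ is the one-instanton integrand of
Sect.~2.3. Therefore $d\vol\,D$ tends to
\beq
m\,(1-h)^{2m-2}\,d\mu\;\times\;
d\vol'\,D\big((q'_0-p_n)^{m-1},\dots\big)\,,
\eeq
averaged over $x$ with the weight $\varphi$ and over the direction of
$\rho$. The bound (\ref{bound}) justifies the limit under the integral.

The last average makes $n$ uniform on the three-sphere. Since $ne\bar n$
averages to zero for imaginary $e$, the average of $p_n$ is $q'_0/3$.
Furthermore, $p_n$ has rank one and can enter $D$ only once. The average
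thus replaces $q'_0-p_n$ by $q'_0$ and supplies the factor
$1-(m-1)/3$. With the weight (\ref{weight}) we arrive at
Eq.~(\ref{rec}), where
\beq
b_m=2m(4-m)\int_0^1dh\;h^2(1-h^2)(1-h)^{2m-2}\,.
\eeq
For $m=1,2,3$ the integral is $2/15$, $1/42$ and $1/126$, so that
$b_m=4/5$, $4/21$ and $1/21$. This completes the derivation of the rule
(\ref{rule}).

\section{Lessons for the Gluino Condensate}

\subsection{Solving the recursion}

Let $S^j$ denote the product of $j$ operators brought to the origin one
after another. The rule (\ref{rule}) gives in succession
\beq
O_2=S^2-\frac45\,,\qquad O_3=S^3-\frac{104}{105}\,S\,,\qquad
O_4=S^4-\frac{109}{105}\,S^2+\frac4{105}\,.
\label{poly}
\eeq
The condition $O_4=0$ is Eq.~(\ref{quartic}). It holds in the presence
of any number of further smeared operators $S$. Hence all the limits in
Eq.~(\ref{def}) exist, and
\beq
G_{k+2}=\frac{109}{105}\,G_{k+1}-\frac4{105}\,G_k\,.
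\eeq
The initial values are $G_0=1$ and $G_1=4/5$; here we use $I_{1,2}=0$,
which holds because $q_0$ has rank one. The solution is
Eq.~(\ref{main}). In particular,
\beq
G_2=\frac{416}{525}\,,\qquad G_3=\frac{43664}{55125}\,.
\eeq

Let me stress that the root $S^2=1$ was not put in. It requires
\beq
b_1+b_2+b_3-b_1b_3=1\,,
\eeq
and the three independently calculated integrals do satisfy this
relation. Agreement with the weak-coupling method is thus a sharp check
on the whole calculation.

It was noted in Ref.~\cite{CDSW} that the classical identity $S^4=0$
must be deformed into a polynomial divisible by $S^2-\Lambda^6$. The
other factor was left undetermined, and the form $(S^2-\Lambda^6)^2$ was
proposed in Ref.~\cite{MM}. Equation (\ref{quartic}) gives the
polynomial in the instanton approximation for the point splitting
(\ref{def}). Its second factor is different.

\subsection{What do instantons average over?}

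Suppose that $G_k$ is an average of $S^{2k}$ with positive weights. The
average of the square of the polynomial $O_4$ vanishes, so the weights
must sit at its roots. They are then fixed by Eq.~(\ref{main}):
\beq
\frac{80}{101}\ \ \mbox{at}\ \ S=\pm\Lambda^3\,,\qquad
\frac{21}{101}\ \ \mbox{at}\ \ S=\pm\frac{2}{\sqrt{105}}\,\Lambda^3\,.
\eeq
The weight of $S=0$ is exactly zero. The mechanism proposed in
Refs.~\cite{Shifman,KS} is therefore not the origin of the factor $4/5$.
Curiously, its prediction $G_k=4/5$ is off by only about one percent for
every $k\geq2$.

At the root $S=\Lambda^3$, Eq.~(\ref{poly}) gives
\beq
O_2=\frac15\,\Lambda^6\,,\qquad O_3=\frac1{105}\,\Lambda^9\,.
\label{cond}
\eeq
This locates the missing fifth. The number $4/5$ is the coefficient of
the unit operator in $S\cdot S=O_2+4/5$. The one-instanton calculation
sets the four-gluino operator $O_2$ to zero, while in the physical
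vacuum it must supply the rest. Larger instantons generate it. Indeed,
in the presence of $2k-2$ further operators its value is
$G_k/G_{k-1}-4/5$, which approaches $1/5$ geometrically.

The second pair of roots violates the chiral ring relation of
Ref.~\cite{CDSW}, and should not be taken for supersymmetric vacua. It
appears because the instanton integral imposes the condition $O_2=0$ at
large distances. Each additional pair of operators reduces the memory of
this condition by the factor $4/105$.

\subsection{Does the order of the limits matter?}

Chiral correlators are independent of the positions in a supersymmetric
vacuum. We have just seen that the instanton integral does not describe
such a vacuum, so this property is in doubt for $k\geq2$. The argument
of this subsection assumes the operator product expansion and
factorization in the true vacuum. It is not proved at the level of
Sect.~3, and nothing above depends on it.

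Let four operators merge in pairs, at $0$ and at $x$. The two-instanton
correlator becomes $16/25+J$, where $J$ is defined by
\beq
O_2(0)\,O_2(x)\to c\,O_2+J\,.
\eeq
The coefficient $c$ is a one-instanton integral. Each operator gives one
factor of $S$ to the zero modes, in two ways, and the other factor to
the screened background (\ref{schur}).

Let $\theta$ be the angle between the two points as seen from the
instanton center. The two lines which are projected out have the squared
overlap $\omega=(1+8\cos^2\theta)/9$. There is only one color singlet
quartic in $\lambda$, and projection on it gives the factor
$(3-\omega)/6$. Thus
\beq
c=\frac4{27}\int d\mu\,(1-h_0)^2(1-h_x)^2\,(9+4\sin^2\theta)\,.
\eeq
Besides Eq.~(\ref{moments}) we need its companion,
$$
\int d\mu\,(1-h_0)(1-h_x)\sin^2\theta\;h_0^ih_x^j=
\frac{54}{(i+3)(i+4)(j+3)(j+4)(i+j+5)}\,.
$$
The result is
$c=\frac4{27}\left(9\cdot\frac{11}{350}+4\cdot\frac{27}{1400}\right)
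=\frac4{75}$. Factorization in the true vacuum, with Eq.~(\ref{cond}),
requires $1/25=c/5+J$, so that $J=11/375$. The pairwise limit is then
$251/375$, rather than $416/525$. By this argument the two-instanton
correlator does depend on the positions.

Position independence was used in Ref.~\cite{HKLM}, where the Monte
Carlo value is roughly $0.5$. This is below both of my numbers, and I
have not traced the origin of the difference. One statement is free of
the above assumptions. The integrand in Eq.~(\ref{corr}) is nonnegative,
so removing the cut-off can only increase the integral. A
position-independent two-instanton correlator could not, therefore, be
smaller than $416/525$.

\section{Conclusions}

The strong-coupling instanton calculation in $SU(2)$ gluodynamics can be
carried out for all topological charges. The factor $4/5$ is the first
of three coefficients in a closed operator product rule. Taken together,
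the three coefficients give the weak-coupling condensate and the
correlators (\ref{main}).

I have not calculated the correlators at generic positions, nor the
perturbative renormalization of $O_2$ and $O_3$. The solution also used
two special features of $SU(2)$: the rank bound of Sect.~2.2, and the
fact that there is a single color singlet at each even order in
$\lambda$. Whether the corresponding problem for $SU(N)$ has a closed
solution remains to be seen.

\appendix
\section{Appendix: The Volume Occupied by Small Instantons}

Here I prove Eqs.~(\ref{V1}) and (\ref{V2}). The main step is the
inequality
\beq
{\rm dist}(a,X_{k-1})\leq C\,s_1(a)\,,
\label{dist}
\eeq
where distances are measured with the norm $|a|$ modulo $O(k)$. In
words, a small instanton can always be shrunk to zero at a cost
comparable to its size. Below, $R=R(0)$ is diagonal and $f=R^{-1}$.

\subsection{Shrinking a cluster}

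Let $a$ be regular, and suppose that $s_j\leq\eta s_{j+1}$ with $\eta$
small. Let $\Pi$ project on the first $j$ indices, and put
$$
\Pi'=1-\Pi\,,\qquad \sigma^2=\Tr R\Pi\,,\qquad v=\Pi A\Pi'\,,\qquad
y=\begin{pmatrix}w\Pi\\A-\Pi'A\Pi'\end{pmatrix}.
$$
The vector $y$ dilates the cluster. One has $|y|\leq\sqrt2\,\sigma$,
$d\sigma(y)=\sigma$ and $|d\sigma|\leq1$. I will show that $y$ is almost
tangent to $Z_k$.

For $\xi\in so(k)$ let $\delta_\xi a=(w\xi;[A,\xi])$. The normal space
to $Z_k$ is the orthogonal sum of the three spaces
$\{\delta_\xi a\,e_c\}$. Direct substitution gives
\beq
\langle y,\delta_\xi a\,e_c\rangle=2\,{\rm Re}\,\big[\Tr(\bar ya\xi)\,e_c\big]\,,
\qquad
\Tr(\bar ya\xi)=\Tr(\bar vA\Pi\xi)+\Tr(\bar vv\xi)\,.
\label{pair}
\eeq

For $i\leq j<l$ the relation $\delta_\xi R=[R,\xi]$ implies
$$
|\xi_{il}|\leq\frac{|\delta_\xi a|}{s_l-s_i}\leq\frac{2|\delta_\xi a|}{s_l}\,.
$$
The first trace in Eq.~(\ref{pair}) is therefore at most
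$C\eta\sigma|\delta_\xi a|$. A rotation in the $(i,l)$ plane moves $a$ at
a rate at most $Cs_l$. Hence the block-diagonal part $\xi_d$ of $\xi$
obeys $|\delta_{\xi_d}a|\leq C|\delta_\xi a|$.

The second trace requires more care. Write
$\bar vv=\Gamma+\zeta_ce_c$, with $\Gamma$ real symmetric and $\zeta_c$
real antisymmetric. Positivity of $\bar vv$ implies that the complex
Hermitian matrices $\Gamma\pm i\zeta_c$ are nonnegative. On
block-diagonal matrices define
\beq
L\xi=R\xi+\xi R-2\,(A_\mu\xi A_\mu)_d\,.
\eeq
This operator is self-adjoint and nonnegative, and
$\Tr\xi_d^TL\xi_d=|\delta_{\xi_d}a|^2$. By the Trotter formula,
$e^{-tL}$ maps nonnegative matrices to nonnegative matrices. So does
$P=(L+\kappa)^{-1}$ for $\kappa>0$.

Consider the matrix $Y=\Pi/s_{j+1}^2+\Pi'f$. Since $Y\leq1/s_{j+1}^2$
and $R\geq A_\mu A_\mu$, the upper block of $LY$ is nonnegative. Since
$af\bar a$ is a projector, $A_\mu fA_\mu\leq1$. Using
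$\Gamma=\Pi'A_\mu\Pi A_\mu\Pi'$, we find for the lower block
$$
2\Pi'-2\Pi'A_\mu\Pi'fA_\mu\Pi'-\frac{2\Gamma}{s_{j+1}^2}
\;\geq\;2\Gamma\left(\frac1{s_j^2}-\frac1{s_{j+1}^2}\right)
\;\geq\;\frac{\Gamma}{s_j^2}\,.
$$
Thus $P\Gamma\leq s_j^2Y$. The inequality
$\Tr(\Gamma+i\zeta_c)P(\Gamma-i\zeta_c)\geq0$ now gives
\beq
\Tr(i\zeta_c)P(i\zeta_c)\leq\Tr\Gamma P\Gamma\leq s_j^2\,\Tr\Gamma Y
\leq\eta^2\sigma^2\,.
\eeq
Applying the Cauchy--Schwarz inequality and sending $\kappa\to0$, we get
$|\Tr\zeta_c\xi|\leq\eta\sigma|\delta_{\xi_d}a|$.

Summarizing, the normal component of $y$ is at most $C\eta\sigma$. Fix
$\eta$ so that this is below $\sigma/2$. Motion against the tangent
component then decreases $\sigma$ with a slope of at least
$1/(2\sqrt2)$. The same holds at a singular $a$ with $\sigma>0$: apply
the argument to its regular summand, and move the zero-size instantons
of the cluster radially.

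The set $Z_k$ is complete and the $s_i$ are 1-Lipschitz. If
$s_j\leq\eta_0s_{j+1}$ with $\eta_0\ll\eta$, the gap condition persists
within a distance $3\sigma$ of $a$. By Ekeland's principle
\cite{Ekeland}, this ball contains a point with $\sigma=0$.

For an arbitrary $a$ take the first $j$ with $s_j\leq\eta_0s_{j+1}$. Then
$\sigma\leq Cs_1$, and Eq.~(\ref{dist}) follows. If there is no such
$j$, then $|a|\leq Cs_1$ and the point $a=0$ will do.

\subsection{Counting the balls}

I use the following standard estimate \cite{YC}. A semialgebraic set of
dimension $d$, lying in a Euclidean ball of radius $r$, can be covered
by $C(r/t)^d$ balls of radius $t\leq r$. The constant depends only on
the ambient dimension and on the number and degrees of the defining
polynomials.

Given a ball in $X_k$, choose one representative of each orbit in the
corresponding Euclidean ball. This can be done semialgebraically, and
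uniformly in the center and the radius \cite{vdD}. The estimate thus
applies to $X_k$ with $d=8k$, and to $\Sigma_k$ with $d=8k-4$. In
particular, a ball of radius $t$ in $X_k$ has volume at most $Ct^{8k}$.

I claim that the set $\{s_i\leq t_i\}$ is covered by
$C\prod_i(t_i/t_1)^8$ balls of radius $t_1$. For $k=1$ this is clear. By
Eq.~(\ref{dist}), the set lies within $Ct_1$ of
$\{a'\in X_{k-1}:s_i(a')\leq Ct_{i+1}\}$. By induction the latter is
covered by $C\prod_{i\geq2}(t_i/t_2)^8$ balls of radius $Ct_2$ in
$X_{k-1}$. Each of these is covered by $C(t_2/t_1)^{8k-8}$ balls of
radius $t_1$. Enlarging the balls by a fixed factor and subdividing them
again proves the claim. Multiplication by $Ct_1^{8k}$ gives
Eq.~(\ref{V1}).

Similarly, the set in Eq.~(\ref{V2}) lies within $Ct$ of a
$C\gamma$-neighborhood, in $X_{k-1}$, of a bounded part of
$\Sigma_{k-1}$. It is covered by
$C\gamma^{-(8k-12)}(\gamma/t)^{8k-8}$ balls of radius $t$. Its volume is
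therefore at most $C\gamma^4t^8$.

\end{document}
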